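\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
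\title{The automorphism groups of Toeplitz and other taut $\cB$-free shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{MSC classification:} 37A44, 37B05, 37B10.}
\footnotetext{\emph{Keywords:} $\cB$-free subshift, Toeplitz sequence, taut set, centralizer, coalescence.}}

\begin{abstract}
We compute the automorphism group of every $\cB$-free Toeplitz subshift, regular or not, and more generally of the $\cB$-free subshift of every taut set $\cB$. This replaces the sufficient conditions for triviality from \cite{DKK} by a necessary and sufficient one. We also list all groups that arise in this way; their rank can be any positive integer or infinite. For arbitrary $\cB$ the group is abelian, but without tautness our formula can fail.
\end{abstract}

\section{Introduction}

\paragraph{$\cB$-free subshifts}
For $\cB\subseteq\{2,3,\dots\}$ write $\cM_\cB=\bigcup_{b\in\cB}b\Z$ and $\cF_\cB=\Z\setminus\cM_\cB$. The \emph{$\cB$-free subshift} $X_\eta$ is the orbit closure of $\eta=\1_{\cF_\cB}\in\{0,1\}^\Z$ under the left shift $\sigma$, see \cite{DKKL}. Throughout, $\cB$ is \emph{primitive} (no element divides another one) and infinite. Nothing is lost by this: redundant elements can be deleted, and a finite set $\cB$ produces a single periodic orbit.

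The set $\cB$ is \emph{taut} if deleting any one of its elements lowers the logarithmic density of $\cM_\cB$. The subshift $X_\eta$ is minimal exactly when $\eta$ is a \emph{Toeplitz sequence}, i.e.\ when each integer lies in a residue class on which $\eta$ is constant, and then $\cB$ is taut \cite{KKL,DKKP}. Such sequences may be irregular, and $X_\eta$ may even have positive entropy \cite{Keller-irr}.

\paragraph{Their centralizers}
An \emph{endomorphism} of a subshift $X$ is a continuous map $X\to X$ commuting with $\sigma$; it is given by a block code \cite{Hedlund}. The invertible endomorphisms form the \emph{automorphism group} or \emph{centralizer} $\Aut(X)$, which is called \emph{trivial} if it equals $\langle\sigma\rangle$.

Mentzen \cite{Mentzen} proved that $\Aut(X_\eta)$ is trivial if $\cB$ is pairwise coprime and $\sum_{b\in\cB}1/b<\infty$. The same is true if $\cB$ is taut and has an infinite pairwise coprime subset \cite{Keller-gen}, and whenever $X_\eta$ is hereditary \cite{KLRS}. The first Toeplitz examples, $\cB=\{2^nc_n:n\in\N\}$, were treated by Dymek \cite{Dymek}.

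The work closest to ours is that of Dymek, Kasjan and Keller \cite{DKK}. They show that the centralizer of a Toeplitz shift is the sum of $\langle\sigma\rangle$ and a finite cyclic group under two hypotheses \cite[Thm.~2.8]{DKK}. First, each automorphism must move the boundary of the window into a unique integer translate of itself. Second, the periods of the sets of essential holes must be comparable to the period structure along a subsequence. For $\cB$-free shifts they derive the first hypothesis from arithmetic conditions which force regularity \cite[Prop.~2.20, Thm.~2.31]{DKK}. They also construct $\cB$-free Toeplitz shifts with automorphisms of arbitrarily large finite order. Recently Dymek, Haque and Kasjan \cite{DHK} studied two larger subshifts, the $\cB$-admissible one and (for taut $\cB$) the hereditary closure of $X_\eta$, and found that their centralizers are either trivial or contain that of the full shift.

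\paragraph{Contributions to $\cB$-free Toeplitz shifts}
We determine $\Aut(X_\eta)$ for all $\cB$-free Toeplitz shifts. Let $G$ be the odometer associated with $\cB$, and regard $\Z$ as a subgroup of $G$. For a proper divisor $a$ of an element of $\cB$ consider the supernatural number
\begin{equation}\label{eq:lambda}
\lambda(a):=\lcm\left(\{a\vee b:b\in\cB\}^{prim}\right),
\end{equation}
where $a\vee b=\lcm(a,b)$ and $C^{prim}$ denotes the set of elements of $C$ that are minimal for divisibility. Let $S_1\subseteq S_2\subseteq\dots$ be finite sets with union $\cB$. As in \cite{DKK}, let $\cA_{S_n}^\infty$ be the finite set of values that $\gcd(b,\lcm(S_n))$ takes for infinitely many $b\in\cB$. Our main result, Theorem~\ref{theo:main}, states that
\begin{equation}\label{eq:formula}
\Aut(X_\eta)\;\cong\;\bigcup_{n\ge1}\ \bigcap_{a\in\cA_{S_n}^\infty}\bigl(\Z+\lambda(a)G\bigr),
\end{equation}
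and that every endomorphism of $X_\eta$ is invertible. The latter property, coalescence, was known under the separated holes condition \cite{BK}.

Rank and torsion can be read off from the numbers $\lambda(a)$, see Theorem~\ref{theo:structure}, and this gives a necessary and sufficient condition for triviality, Corollary~\ref{coro:trivial}. By Theorem~\ref{theo:realization}, the groups that occur are precisely
\begin{equation}\label{eq:groups}
\Z^{(r)}\oplus\bigoplus_{p\text{ prime}}\Z/p^{f_p}\Z\qquad(1\le r\le\aleph_0,\ \ 0\le f_p<\infty),
\end{equation}
where $\Z^{(r)}$ is free abelian of rank $r$. In particular $\Aut(X_\eta)/\langle\sigma\rangle$ need not be a torsion group. Adding the single number $6$ to one of the examples with trivial centralizer from \cite{DKK} produces the centralizer $\Z^2$, see Example~\ref{ex:Z2}. We also compute the centralizers of three examples from \cite{DKK} for which they were not determined there. Our arguments use the multiplicative structure of $\cF_\cB$ and, unlike those in \cite[Sec.~2]{DKK}, say nothing about Toeplitz shifts that are not $\cB$-free.

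\paragraph{Contributions to general $\cB$-free shifts}
Formula \eqref{eq:formula} does not depend on minimality. It holds for every taut $\cB$, so it contains the theorems of Mentzen and Keller and covers the systems between the minimal and the hereditary ones. In fact we prove it, for every $\cB$, for the subshift $X_\phi\supseteq X_\eta$ defined below, which equals $X_\eta$ in the taut case.

For $X_\eta$ itself and arbitrary $\cB$ we show that the centralizer embeds into $G$, so that it is abelian (Theorem~\ref{theo:embedding}). We do not compute it for non-taut $\cB$. Formula \eqref{eq:formula} is false in that generality, and there is an explicit non-taut $\cB$ for which non-triviality of $\Aut(X_\eta)$ follows from Dickson's conjecture and implies the twin prime conjecture (Proposition~\ref{prop:non-taut}).

\paragraph{The setting}
We use the usual description of $\eta$ by a window \cite{KKL}, written prime by prime.
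\begin{compactitem}[-]
\item $\ell:=\lcm(\cB)=\prod_{p\in\cP}p^{e_p}$ with $1\le e_p\le\infty$, where $\cP$ is the set of primes dividing some $b\in\cB$. The set of positive integers dividing $\ell$ is denoted by $\cD$.
\item $G:=\prod_{p\in\cP}G_p$, where $G_p=\Z/p^{e_p}\Z$ if $e_p<\infty$ and $G_p$ is the ring of $p$-adic integers otherwise. The compact ring $G$ contains $\Z$, and $\N$ is dense in it.
\item $v_p(g)\in\{0,\dots,e_p\}$ is the valuation of the coordinate $g_p$ of $g\in G$, with $v_p(g)=e_p$ if $g_p=0$. We call $g$ \emph{finite} if $\sum_pv_p(g)<\infty$.
\item For a supernatural divisor $\lambda$ of $\ell$ let $\lambda G:=\{g:v_p(g)\ge v_p(\lambda)\text{ for all }p\}$, and write $\lambda\mid g$ for $g\in\lambda G$. The subgroups $dG$ $(d\in\cD)$ form a neighbourhood base of $0$, and $G/dG=\Z/d\Z$. We put $\gcd(d,g):=\prod_pp^{\min(v_p(d),v_p(g))}$.
\item The \emph{window} is the closed set $W:=G\setminus\bigcup_{b\in\cB}bG$. It contains all proper divisors of elements of $\cB$, and it is monotone:
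\begin{equation}\tag{M}\label{eq:M}
g\in W\ \text{ and }\ v_p(h)\le v_p(g)\text{ for all }p\in\cP\quad\Rightarrow\quad h\in W.
\end{equation}
\item $\phi:G\to\{0,1\}^\Z$ is given by $\phi(g)_i=\1_W(g+i)$, so that $\phi(0)=\eta$. Let $X_\phi:=\overline{\phi(G)}$.
\end{compactitem}
Keller \cite[Thm.~4]{Keller-taut} proved that
\begin{equation}\label{eq:taut}
\cB\text{ is taut}\quad\Rightarrow\quad X_\eta=X_\phi.
\end{equation}
Tautness enters our proofs only through \eqref{eq:taut}. In the Toeplitz case we verify $X_\eta=X_\phi$ directly.

\paragraph{Background of the method and an outline}
The proof has three steps. In Subsections~\ref{subsec:graph} and~\ref{subsec:embedding} we show that an automorphism $F$ of $X_\phi$ satisfies $F\phi(g)=\phi(g+y)$ for some $y\in G$ and \emph{all} $g\in G$. If $F$ is given by the block code $f:\{0,1\}^{[-m,m]}\to\{0,1\}$, this is the identity
\begin{equation}\tag{BC}\label{eq:BC}
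\1_W(g+y)=f\bigl(\1_W(g-m),\dots,\1_W(g+m)\bigr)\quad\text{for all }g\in G.
\end{equation}
Here we work on the closure of the graph of $\phi$, following Keller and Richard \cite{KR}. Finding $y$ by means of transitive points is in the spirit of \cite{Keller-gen}, and Lemma~\ref{lem:Z}b) is a fibrewise form of the generalized heredity from \cite{Keller-her}.

The central step is carried out in Subsection~\ref{subsec:necessity}. While \cite{DKK} uses only the way in which $y$ moves $\partial W$, we exploit \eqref{eq:BC} itself by changing one coordinate $g_p$ at a time. A suitable change affects only one argument of $f$, and \eqref{eq:M} determines the direction of this effect. This yields sets that are invariant under $y-k$ for an integer $k$, and from these we obtain congruences for $y$. In Subsection~\ref{subsec:sufficiency} every solution of these congruences is realized by an automorphism that shifts different residue classes by different amounts, as the maps in \cite[Sec.~3.4]{DKK} do. Section~\ref{sec:groups} contains the algebraic consequences and the examples.

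\section{The formula for the centralizer}

In this section all primes belong to $\cP$, and intervals are intervals of integers.

\subsection{Preparations}

\begin{lemma}\label{lem:elementary}
Let $z\in G$.
\begin{compactenum}[a)]
\item If $d\in\cD$, $g\in G$ and $\gcd(d,z)\mid g$, then $d\mid g+nz$ for some integer $n\ge0$.
\item If $D\subseteq G$ is the intersection of an open and a closed set and $D+z\subseteq D$, then $D+zG=D$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) The elements $z$ and $\gcd(d,z)$ generate the same subgroup of $\Z/d\Z$.\\
b) Let $D=O\cap K$ with $O$ open and $K$ closed, let $g\in D$ and $h\in g+zG$. As $\N z$ is dense in $zG$, we have $g+zG\subseteq K$, and $h-nz\in O$ for some $n\in\N$. Then $h-nz\in D$, and so $h\in D$.
\end{proof}

Define $\lambda(a)$ by \eqref{eq:lambda} for all $a\in\cD\cap\cF_\cB$. The next lemma identifies it as a period. For $a=1$ compare \cite[Prop.~5.1]{KKL}, and for finite sets \cite[Lemma~2.26]{DKK}.

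\begin{lemma}\label{lem:period}
Let $a\in\cD\cap\cF_\cB$ and $z\in G$. Then $(W\cap aG)+z\subseteq W\cap aG$ if and only if $z\in\lambda(a)G$, and in this case the two sets are equal.
\end{lemma}
\begin{proof}
Let $C=\{a\vee b:b\in\cB\}^{prim}$. The set $W\cap aG=aG\setminus\bigcup_{c\in C}cG$ is invariant under translation by $\lambda(a)G$. Conversely, assume the inclusion. Since $a\in W\cap aG$, we have $a\mid z$. Let $c\in C$ and $d=\gcd(c,z)$, a multiple of $a$. By Lemma~\ref{lem:elementary}a), $d+nz\in cG\subseteq G\setminus W$ for some $n\ge0$, so $d\notin W$. Hence $a\vee b\mid d\mid c$ for some $b\in\cB$, and the minimality of $c$ gives $c=d\mid z$.
\end{proof}

\begin{definition}[Covers]\label{def:cover}
A finite set $A\subseteq\N$ is a \emph{cover} if $\cB\setminus\cM_A$ is finite and each $a\in A$ divides infinitely many elements of $\cB$. We put
\[
R_A:=\bigcap_{a\in A}\bigl(\Z+\lambda(a)G\bigr)\qquad\text{and}\qquad R:=\bigcup_{A\text{ cover}}R_A.
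\]
A cover $A'$ \emph{refines} $A$ if $A'\subseteq\cM_A$. A sequence $(A_n)$ of covers is \emph{cofinal} if each $A_{n+1}$ refines $A_n$ and every cover is refined by some $A_n$.
\end{definition}

By primitivity, every cover is contained in $\cD\cap\cF_\cB$. For $L\in\cD$, the values that $\gcd(b,L)$ takes for infinitely many $b\in\cB$ form a cover, which we denote by $A(L)$. Thus $\cA_{S_n}^\infty=A(\lcm(S_n))$.

\begin{lemma}\label{lem:covers}
\begin{compactenum}[a)]
\item If $a\mid a'\mid b$, where $b\in\cB$ and $a'\ne b$, then $b\mid\lambda(a)$ and $\lambda(a)G\subseteq\lambda(a')G$.
\item If $A'$ refines $A$, then $R_A\subseteq R_{A'}$.
\item The sequence $(\cA_{S_n}^\infty)$ is cofinal. For each cofinal sequence $(A_n)$, the set $R$ is the increasing union of the groups $R_{A_n}$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) The number $b=a\vee b$ is minimal in $\{a\vee b':b'\in\cB\}$ by primitivity, so $b\mid\lambda(a)$. Therefore $\lambda(a)G$ preserves both $a'G$ and $W\cap aG$, hence also $W\cap a'G$. Now apply Lemma~\ref{lem:period}.\\
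b) follows from a).\\
c) Let $A$ be a cover with $\lcm(A)\mid L$. Each element of $A(L)$ equals $\gcd(b,L)$ for some $b\in\cB\cap\cM_A$, so it belongs to $\cM_A$. Thus $A(L)$ refines $A$. This proves the first claim, and the second one follows from b).
\end{proof}

\subsection{The graph of the coding function}\label{subsec:graph}

Let $Z$ be the closure of $\{(g,\phi(g)):g\in G\}$ in $G\times X_\phi$, equipped with the homeomorphism $T(g,x)=(g+1,\sigma x)$. As $W$ is closed,
\begin{equation}\label{eq:sandwich}
\1_{\inn(W)}(g+i)\le x_i\le\1_W(g+i)\quad\text{for all }(g,x)\in Z\text{ and }i\in\Z.
\end{equation}
The map $\phi$ is not continuous, so we need a way to perturb $g$ without changing a given block of $\phi(g)$.

\begin{definition}
Let $g\in G$ and let $J\subseteq G$ be finite. A number $L\in\cD$ is \emph{adapted} to $(g,J)$ if
\begin{compactenum}[(i)]
\item each $p\in\cP$ with $p\le2|J|$ divides $L$;
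\item for each $j\in J$ with $g+j\notin W$, some $b\in\cB$ divides both $L$ and $g+j$;
\item $v_p(h+j)\le v_p(g+j)$ whenever $h\in g+LG$, $j\in J$ and $p\mid L$.
\end{compactenum}
\end{definition}

\begin{lemma}\label{lem:adapted}
\begin{compactenum}[a)]
\item Given finitely many pairs $(g,J)$, each $L_0\in\cD$ has a multiple adapted to all of them.
\item Let $L$ be adapted to $(g,J)$, $h\in g+LG$ and $j\in J$. If $v_p(h+j)=0$ for all $p\nmid L$, then $\1_W(h+j)=\1_W(g+j)$.
\item For each pair $(g,J)$ there is $h\in G$ such that, for all $j\in J$, the element $h+j$ is finite and $\1_W(h+j)=\1_W(g+j)$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) Choose a multiple of $L_0$ with (i) and (ii). Then increase the exponent of each of its prime factors $p$: to $e_p$ if $e_p<\infty$, and beyond all finite values $v_p(g+j)$ if $e_p=\infty$. This gives (iii).\\
b) If $g+j\notin W$, use (ii). If $g+j\in W$, use (iii) and \eqref{eq:M}.\\
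c) Take an adapted $L$ and choose $h\in g+LG$ coordinate by coordinate. For $p\nmid L$, condition (i) allows us to arrange $v_p(h+j)=0$ for all $j\in J$. For $p\mid L$ with $e_p=\infty$, avoid the finitely many values $h_p=-j_p$. Now apply b).
\end{proof}

\begin{lemma}\label{lem:E}
Let $E:=G\setminus\inn(W)$.
\begin{compactenum}[a)]
\item $g\in E$ if and only if for each $L\in\cD$ there is $b\in\cB$ with $v_p(b)\le v_p(g)$ for all $p\mid L$.
\item If $g\in E$ is finite and $d=\prod_pp^{v_p(g)}$, then $dG\subseteq E$. In particular $g\in\inn(E)$.
\item If $\eta$ is a Toeplitz sequence, then $\partial W$ contains no finite element, and $X_\eta=X_\phi$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) Let $g\in E$. We may enlarge $L$ so that it is adapted to $(g,\{0\})$. Some $h\in g+LG$ is divisible by some $b\in\cB$, and $v_p(b)\le v_p(h)\le v_p(g)$ for $p\mid L$. Conversely, given $L$ and such a $b$, replacing the coordinates $g_p$ with $p\nmid L$ by $0$ produces an element of $(g+LG)\cap bG$.\\
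b) follows from a).\\
c) Each $d\in\cF_\cB$ lies in a progression $d+n\Z\subseteq W$, whose closure is open. Hence $\Z\cap\partial W=\emptyset$. A finite element is the product of an integer and a unit of $G$, and multiplication by a unit is a homeomorphism preserving $W$. This proves the first claim. By Lemma~\ref{lem:adapted}c), every block $\phi(g)|_J$, $J\subseteq\Z$ finite, therefore equals $\phi(h)|_J$ for some $h$ with $(h+J)\cap\partial W=\emptyset$. It then equals $\phi(n)|_J$ for all integers $n$ close to $h$.
\end{proof}

\begin{lemma}\label{lem:Z}
\begin{compactenum}[a)]
\item Some point of $Z$ has a dense $T$-orbit.
\item Let $(g,x)\in Z$ and $g+i\in\inn(E)$ for some $i\in\Z$. If $x'$ arises from $x$ by setting $x'_i=0$, then $(g,x')\in Z$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) Let $g,g'\in G$, let $J$ be a finite interval, and let $L$ be adapted to $(g,J)$ and $(g',J)$. Choose $n\in\Z$ with $g+n\in g'+LG$. By (i) there is $h\in g+LG$ with $v_p(h+j)=v_p(h+n+j)=0$ for all $j\in J$ and $p\nmid L$. By Lemma~\ref{lem:adapted}b), $\phi(h)|_J=\phi(g)|_J$ and $\phi(h+n)|_J=\phi(g')|_J$. As $J$ and $L$ can be enlarged at will, there are points arbitrarily close to $(g,\phi(g))$ whose orbits come arbitrarily close to $(g',\phi(g'))$. So $T$ is topologically transitive, and Baire's theorem yields a dense orbit.\\
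b) Since $\inn(E)$ is open and $x\mapsto x'$ is continuous, it suffices to treat $x=\phi(g)$. Let $J\ni i$ be a finite interval and let $L$ be adapted to $(g,J)$. Put $h_p=g_p$ for $p\mid L$ and $h_p=-i$ for $p\nmid L$. Then $h+i\notin W$ by Lemma~\ref{lem:E}a). For $j\in J\setminus\{i\}$ and $p\nmid L$ we have $0<|j-i|<p$, so $v_p(h+j)=0$. Hence $\phi(h)|_J=x'|_J$ by Lemma~\ref{lem:adapted}b). Enlarging $J$ and $L$, we obtain $(g,x')\in Z$.
\end{proof}

\subsection{An embedding theorem}\label{subsec:embedding}

For $X=X_\phi$ let $Z_X=Z$, and for $X=X_\eta$ let $Z_X\subseteq Z$ be the orbit closure of $(0,\eta)$. We say that $y\in G$ \emph{represents} an endomorphism $F$ of $X$ if $(g,x)\mapsto(g+y,Fx)$ maps $Z_X$ into itself.

\begin{theorem}\label{theo:embedding}
Let $X=X_\eta$ or $X=X_\phi$. Every endomorphism of $X$ is represented by some $y\in G$. For an automorphism $F$ this element $y=y_F$ is unique, and $F\mapsto y_F$ is an injective homomorphism $\Aut(X)\to G$. In particular, $\Aut(X)$ is abelian.
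\end{theorem}
\begin{proof}
In both cases $Z_X$ projects onto $X$ and contains a point $(g_0,x_0)$ with dense orbit. Choose $y$ with $(g_0+y,Fx_0)\in Z_X$. The map $(g,x)\mapsto(g+y,Fx)$ is continuous and commutes with $T$, so $y$ represents $F$.

Suppose that $z$ represents the identity. Then $(nz,\eta)\in Z$ for all $n\ge0$. Let $b\in\cB$ and $d=\gcd(b,z)$, and choose $n\ge0$ with $b\mid d+nz$. By \eqref{eq:sandwich}, $\eta_d\le\1_W(nz+d)=0$, so $d=b$ by primitivity. Thus every $b\in\cB$ divides $z$, i.e.\ $z=0$.

If $y$ and $y'$ represent $F$ and $F'$, then $y+y'$ represents $FF'$. Taking $F'=F^{-1}$ shows that $y_F$ is unique, and so $F\mapsto y_F$ is a homomorphism. Finally let $y_F=0$. By \eqref{eq:sandwich}, $Fx\le x$ coordinatewise whenever $x=\phi(g)$ and $(g,x)\in Z_X$. These $x$ are dense, so $Fx\le x$ on $X$. The same holds for $F^{-1}$, whence $x=F^{-1}Fx\le Fx\le x$.
\end{proof}

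\begin{proposition}\label{prop:BC}
Let $y$ represent an endomorphism $F$ of $X_\phi$. If $F$ is invertible, or if $\eta$ is a Toeplitz sequence, then $F\phi(g)=\phi(g+y)$ for all $g\in G$.
\end{proposition}
\begin{proof}
Let $F$ be given by $f:\{0,1\}^{[-m,m]}\to\{0,1\}$. We have to prove \eqref{eq:BC}, that is, $\1_W(g+y)=(F\phi(g))_0$. By Lemma~\ref{lem:adapted}c) with $J=\{y\}\cup[-m,m]$, we may assume that $g+y$ and $g-m,\dots,g+m$ are finite. Applying \eqref{eq:sandwich} to $(g+y,F\phi(g))\in Z$ gives $(F\phi(g))_0\le\1_W(g+y)$. In the Toeplitz case it gives equality, by Lemma~\ref{lem:E}c).

Now let $F$ be invertible, so that $(h,w)\mapsto(h+y,Fw)$ is a homeomorphism of $Z$. Put $x=F^{-1}\phi(g+y)$ and $I=\{i\in[-m,m]:x_i\ne\phi(g)_i\}$. Then $(g,x)\in Z$. For $i\in I$, \eqref{eq:sandwich} shows that $x_i=0$ and $g+i\in E$, and so $g+i\in\inn(E)$ by Lemma~\ref{lem:E}b).

The points $(h,w)$ with $w=F^{-1}\phi(h+y)$ are dense in $Z$. Choose one so close to $(g,\phi(g))$ that $w$ agrees with $\phi(g)$ on $[-m,m]$ and $h+I\subseteq\inn(E)$. Let $w'$ arise from $w$ by writing $0$ at all positions in $I$. Then $w'$ agrees with $x$ on $[-m,m]$, and $(h,w')\in Z$ by Lemma~\ref{lem:Z}b). Hence $(h+y,Fw')\in Z$, and
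\[
\1_W(g+y)=(Fx)_0=(Fw')_0\le\1_W(h+y)=(Fw)_0=(F\phi(g))_0.\qedhere
\]
\end{proof}

\subsection{Consequences of the block code identity (BC)}\label{subsec:necessity}

Throughout this subsection, $y$, $m$ and $f$ satisfy \eqref{eq:BC}. We only use the following consequence:
\begin{equation}\label{eq:sensitive}
\1_W(g)\ne\1_W(g')\quad\Rightarrow\quad\1_W(g+j-y)\ne\1_W(g'+j-y)\ \text{ for some }j\in[-m,m].
\end{equation}
For $u\in G_p$ let $g[p,u]$ denote $g$ with its $p$-th coordinate replaced by $u$. Call $p\in\cP$ \emph{active} if $p>2m+2$ or $e_p=\infty$.

\begin{lemma}\label{lem:kp}
For each active $p$ there is a unique $k_p\in[-m,m]$ such that $y_p=k_p$ in $G_p$.
\end{lemma}
\begin{proof}
Uniqueness holds because the integers in $[-m,m]$ are distinct in $G_p$. Suppose for a contradiction that $\nu_j:=v_p(j-y)<e_p$ for all $j\in[-m,m]$. Choose $b\in\cB$ such that $s:=v_p(b)>\max_j\nu_j$, and such that even $s>1+\max_j\nu_j$ if $e_p=\infty$.

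There is $u=cp^{s-1}$ with $1\le c\le p-1$ such that $v_p(u+j-y)=\nu_j$ for all $j$. Indeed, an index $j$ with $\nu_j<s-1$ imposes no condition. An index with $\nu_j=s-1$ excludes one value of $c$, and such indices occur only if $e_p<\infty$, in which case $p-1>2m+1$.

Now $b[p,0]\notin W$, whereas $b[p,u]\in W$, since it has the same valuations as $b/p$. But for every $j$ the elements $b[p,0]+j-y$ and $b[p,u]+j-y$ have the same valuations. In view of \eqref{eq:M}, this contradicts \eqref{eq:sensitive}.
\end{proof}

We fix a threshold $t_p$ for each $p\in\cP$ and, for active $p$, an element $u_p\in G_p$ of valuation $t_p$:
\begin{compactitem}[-]
\item if $p$ is not active, let $t_p=e_p$;
\item if $p>2m+2$, let $t_p=0$ and $u_p=k_p+m+1$;
\item if $p\le2m+2$ and $e_p=\infty$, choose an integer $t_p\ge0$ with $p^{t_p}>2m$ and let $u_p=p^{t_p}$.
\end{compactitem}
Then $L:=\prod_pp^{t_p}$ belongs to $\cD$, and
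\begin{equation}\label{eq:small}
d\in\cD,\ d\le2m\quad\Rightarrow\quad d\mid L.
\end{equation}

\begin{lemma}\label{lem:pivotal}
Let $p$ be active and let $s$ be an integer with $t_p<s\le e_p$. The set
\[
D_{p,s}:=\{g\in G:\ g[p,u_p]\in W\ \text{ and }\ g[p,p^s]\notin W\}
\]
is invariant under translation by $(k_p-y)G$.
\end{lemma}
\begin{proof}
For $j\in[-m,m]\setminus\{k_p\}$, the choice of $t_p$ and $u_p$ ensures that
\[
v_p(u_p+j-k_p)=v_p(j-k_p)=v_p(p^s+j-k_p).
\]
So, for these $j$, the elements $g[p,u_p]+j-y$ and $g[p,p^s]+j-y$ have the same valuations. If $g\in D_{p,s}$, the index provided by \eqref{eq:sensitive} for $g[p,u_p]$ and $g[p,p^s]$ must therefore be $k_p$. Put $z=k_p-y$. As $z_p=0$, this means that exactly one of $(g+z)[p,u_p]$ and $(g+z)[p,p^s]$ lies in $W$. By \eqref{eq:M} it is the first one. Hence $D_{p,s}+z\subseteq D_{p,s}$, and Lemma~\ref{lem:elementary}b) applies.
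\end{proof}

For $b\in\cB$ with $b\nmid L$, the set $P(b):=\{p:v_p(b)>t_p\}$ is non-empty and consists of active primes.

\begin{lemma}\label{lem:kb}
Let $b\in\cB$ and $b\nmid L$. Then $k_p$ has the same value $k(b)$ for all $p\in P(b)$, and $b\mid k(b)-y$.
\end{lemma}
\begin{proof}
Let $p\in P(b)$, $s=v_p(b)$ and $z=k_p-y$. By primitivity, $b\in D_{p,s}$. Define $g\in b+zG$ by $g_q=b+z_q$ for the primes $q$ with $v_q(z)<v_q(b)$, and by $g_q=b$ for all others, among which is $p$. Then $g[p,p^s]$ has the same valuations as $\gcd(b,z)$. It does not lie in $W$, because $g\in D_{p,s}$ by Lemma~\ref{lem:pivotal}. Hence $\gcd(b,z)=b$. If also $p'\in P(b)$, it follows that $b\mid k_p-k_{p'}$, and $b>2m$ by \eqref{eq:small}. So $k_p=k_{p'}$.
\end{proof}

\begin{proposition}\label{prop:necessity}
If $b\in\cB$, $b\nmid L$ and $a=\gcd(b,L)$, then $y\in k(b)+\lambda(a)G$. In particular, $y\in R_{A(L)}$.
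\end{proposition}
\begin{proof}
Let $z=k(b)-y$ and $g\in W\cap aG$. As $a\mid b\mid z$, Lemma~\ref{lem:period} reduces the claim to $g+z\in W$.

For $p\in P(b)$ we have $v_p(g)\ge v_p(a)=t_p$. Replace all coordinates $g_p$ with $p\in P(b)$ by $u_p$. By \eqref{eq:M} the resulting element still lies in $W$. Now change these coordinates, one after the other, from $u_p$ to $p^{v_p(b)}$. All elements obtained in this way belong to $g+LG$, and the last one is divisible by $b$. So at some step we leave $W$. In other words, there are $h\in g+LG$ and $p\in P(b)$ with $h_p=u_p$ and $h\in D_{p,v_p(b)}$. Since $z_p=0$, Lemma~\ref{lem:pivotal} gives
\begin{equation}\label{eq:coset}
h+zG\subseteq W.
\end{equation}

Suppose for a contradiction that $b'\mid g+z$ for some $b'\in\cB$, and let $d=\gcd(b',z)$. Then $d\mid g$. We claim that $d\mid L$. This is clear if $b'\mid L$. Otherwise $b'\mid k(b')-y$ by Lemma~\ref{lem:kb}. If $k(b')=k(b)$, then $b'=d\mid g$, which is impossible as $g\in W$. So $d$ divides the non-zero integer $k(b)-k(b')$, and $d\mid L$ by \eqref{eq:small}.

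It follows that $d\mid h$. By Lemma~\ref{lem:elementary}a), $h+zG$ meets $b'G$, contrary to \eqref{eq:coset}.
\end{proof}

\subsection{Construction of automorphisms and the main theorem}\label{subsec:sufficiency}

Call $V\subseteq G$ \emph{readable} if $\1_V=\psi\circ\phi$ for a continuous function $\psi:X_\phi\to\{0,1\}$. The readable sets form a Boolean algebra which contains $W$ and is invariant under integer translations. The next lemma is closely related to the description of the maximal equicontinuous factor in \cite{KKL}.

\begin{lemma}\label{lem:readable}
If $d\in\cD\cap E$ and no proper divisor of $d$ lies in $E$, then all cosets of $dG$ are readable.
\end{lemma}
\begin{proof}
Let $(g,x)$ and $(g+z,x)$ belong to $Z$. By \eqref{eq:sandwich}, $g+i\in\inn(W)$ implies $g+i+z\in W$ for $i\in\Z$. As $g+\Z$ is dense, the open set $\inn(W)+z$ is contained in $W$, hence in $\inn(W)$. Let $c=\gcd(d,z)$. By Lemmas~\ref{lem:elementary}a) and~\ref{lem:E}b), $c+nz\in dG\subseteq E$ for some $n\ge0$. So $c\in E$, and $d=c\mid z$. Thus, for $(g,x)\in Z$, the class $g+dG$ is a function of $x\in X_\phi$. Its graph is compact, so it is continuous.
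\end{proof}

\begin{proposition}\label{prop:sufficiency}
If $y\in R$, then $W-y$ is readable.
\end{proposition}
\begin{proof}
Let $y\in R_A$, say $y\in k_a+\lambda(a)G$ with $k_a\in\Z$ for $a\in A$. Put $S=\cB\setminus\cM_A$, and let $C$ be the set of those $c\in A\cup S$ for which the cosets of $cG$ are readable.

We claim that $\cB\subseteq\cM_C$. Let $b\in\cB$, and let $d$ be the smallest positive divisor of $b$ that lies in $E$. By Lemma~\ref{lem:E}a) there is $b'\in\cB$ with $v_p(b')\le v_p(d)$ for all $p\mid\lcm(A\cup S)$. Some $c\in A\cup S$ divides $b'$, and then $c\mid d\mid b$. The cosets of $cG$ are finite unions of cosets of $dG$, so $c\in C$ by Lemma~\ref{lem:readable}.

The claim shows that $W$ is the union of $G\setminus\bigcup_{c\in C}cG$ and the sets $W\cap aG$, $a\in A\cap C$. By Lemma~\ref{lem:period},
\[
W-y=\Bigl(G\setminus\bigcup_{c\in C}(cG-y)\Bigr)\ \cup\bigcup_{a\in A\cap C}\bigl((W\cap aG)-k_a\bigr),
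\]
and all sets on the right are readable.
\end{proof}

\begin{theorem}\label{theo:main}
Let $\cB$ be any infinite primitive set, let $S_1\subseteq S_2\subseteq\dots$ be finite sets with union $\cB$, and recall that
\[
R=\bigcup_{n\ge1}\ \bigcap_{a\in\cA_{S_n}^\infty}\bigl(\Z+\lambda(a)G\bigr).
\]
\begin{compactenum}[a)]
\item The map $F\mapsto y_F$ is an isomorphism from $\Aut(X_\phi)$ onto $R$ which sends $\sigma$ to $1$. The automorphism $F_y$ belonging to $y\in R$ is determined by $F_y\phi(g)=\phi(g+y)$ for $g\in G$.
\item If $\cB$ is taut, in particular if $\eta$ is a Toeplitz sequence, then $\Aut(X_\eta)=\{F_y:y\in R\}\cong R$.
\item If $\eta$ is a Toeplitz sequence, then every endomorphism of $X_\eta$ is an automorphism.
\end{compactenum}
\end{theorem}
\begin{proof}
a) The map is an injective homomorphism by Theorem~\ref{theo:embedding}, and its image lies in $R$ by Propositions~\ref{prop:BC} and~\ref{prop:necessity}. Let $y\in R$. By Proposition~\ref{prop:sufficiency}, $\1_{W-y}=\psi\circ\phi$ with $\psi$ continuous. Put $(F_yx)_i=\psi(\sigma^ix)$. Then $F_y\phi(g)=\phi(g+y)$ for all $g$, so $F_y$ is an endomorphism of $X_\phi$ represented by $y$. As $R$ is a group, $F_{-y}$ is defined as well, and it is inverse to $F_y$.\\
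b) Here $X_\eta=X_\phi$, by \eqref{eq:taut} or by Lemma~\ref{lem:E}c).\\
c) An endomorphism $F$ of $X_\eta=X_\phi$ is represented by some $y$. By Propositions~\ref{prop:BC} and~\ref{prop:necessity}, $y\in R$ and $F=F_y$.
\end{proof}

\begin{remark}\label{rem:boundary}
Let $A$ be a cover. Outside $\bigcup_{a\in A}aG$, membership in $W$ depends only on the finitely many elements of $\cB\setminus\cM_A$. Hence $\partial W\subseteq\bigcup_{a\in A}aG$. This has two consequences.
\begin{compactenum}[a)]
\item If $F\in\Aut(X_\phi)$ has a block code of radius $m$, then by Proposition~\ref{prop:necessity} the set $\partial W$ is the union of the finitely many relatively clopen sets $\partial W\cap aG$, $a\in A(L)$, each of which is invariant under $y_F-k$ for some $k\in[-m,m]$. In \cite{DKK} a decomposition of this kind is deduced from the weak double disjointness condition (DD'). For $\cB$-free shifts it always exists.
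\item If there are covers with arbitrarily large minimum, then $\Z\cap\partial W=\emptyset$, so $\eta$ is a Toeplitz sequence. If even $\sum_{a\in A}1/a$ can be made arbitrarily small, then $\partial W$ has Haar measure zero, i.e.\ $\eta$ is regular.
\end{compactenum}
\end{remark}

\section{The groups that occur}\label{sec:groups}

\subsection{Rank and torsion}

For a cover $A$, let $\Gamma_A$ be the graph with vertex set $A$ in which $a$ and $a'$ are joined if $\gcd(\lambda(a),\lambda(a'))$ is infinite. Denote the number of its connected components by $r_A$, and put
\[
\Lambda_A:=\lcm\{\lambda(a):a\in A\},\qquad N_A:=\prod_{p\in\cP:\,e_p<\infty}p^{\,e_p-v_p(\Lambda_A)}.
\]

\begin{theorem}\label{theo:structure}
\begin{compactenum}[a)]
\item For each cover $A$, the number $N_A$ is finite and $R_A\cong\Z^{r_A}\oplus\Z/N_A\Z$. If $r_A=1$, then $R_A=\Z\oplus\Lambda_AG$.
\item Let $(A_n)$ be cofinal. Then $R$ is isomorphic to the group \eqref{eq:groups} with $r=\sup_nr_{A_n}$ and $f_p=\sup_nv_p(N_{A_n})<\infty$.
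\end{compactenum}
\end{theorem}
\begin{proof}
a) By Lemma~\ref{lem:covers}a), each $\lambda(a)$ is divisible by infinitely many $b\in\cB$, so $\Z\cap\lambda(a)G=\{0\}$. Hence each $y\in R_A$ determines unique integers $k_a(y)$ with $y\in k_a(y)+\lambda(a)G$. This defines a homomorphism $\kappa_A:R_A\to\Z^A$ with kernel $\Lambda_AG$. All but finitely many $b\in\cB$ divide $\Lambda_A$. So $v_p(\Lambda_A)=e_p$ for all but finitely many $p$, and for all $p$ with $e_p=\infty$. Thus the kernel is cyclic of finite order $N_A$.

The integer $k_a(y)-k_{a'}(y)$ is divisible by $\gcd(\lambda(a),\lambda(a'))$, so $\kappa_A(y)$ is constant on the components of $\Gamma_A$. Conversely, let $M\in\N$ be a common multiple of those $\gcd(\lambda(a),\lambda(a'))$ that are finite, and let $(k_a)\in M\Z^A$ be constant on components. For each $p$ choose $a$ with maximal $v_p(\lambda(a))$ and put $y_p=k_a$. For every $a'\in A$,
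\[
v_p(y-k_{a'})=v_p(k_a-k_{a'})\ge v_p\bigl(\gcd(\lambda(a),\lambda(a'))\bigr)=v_p(\lambda(a')).
\]
So $y\in R_A$ and $\kappa_A(y)=(k_a)$. The image of $\kappa_A$ is therefore free of rank $r_A$, and the extension splits. If $r_A=1$, the image is $\kappa_A(\Z)$.\\
b) We first show that $R/\Tor(R)$ is free, using the covers $A_n'=\cA_{S_n}^\infty$. By the pigeonhole principle, $a\mapsto\gcd(a,\lcm(S_n))$ maps $A'_{n+1}$ onto $A'_n$. Composition with this map embeds $\Z^{A'_n}$ as a direct summand of $\Z^{A'_{n+1}}$, so the direct limit of these groups is free abelian. By Lemma~\ref{lem:covers}a) the maps $\kappa_{A'_n}$ are compatible with the embeddings. They define a homomorphism from $R$ to the direct limit with kernel $\Tor(R)$. Its image is free, being a subgroup of a free abelian group.

So $R$ is the direct sum of a free abelian group and $\Tor(R)$. Since $R$ is the increasing union of the $R_{A_n}$, its rank is $\sup_nr_{A_n}$, and $\Tor(R)$ is an increasing union of cyclic groups of orders $N_{A_n}$. Finally $f_p\le e_p$ if $p\in\cP$ and $e_p<\infty$, and $f_p=0$ for all other primes.
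\end{proof}

\subsection{Trivial centralizer}

Theorems~\ref{theo:main} and~\ref{theo:structure} give the following criterion.

\begin{corollary}\label{coro:trivial}
Let $\cB$ be taut and let $(A_n)$ be cofinal, for instance $A_n=\cA_{S_n}^\infty$.
\begin{compactenum}[a)]
\item $\Aut(X_\eta)$ is the direct sum of $\langle\sigma\rangle$ and a torsion group if and only if all graphs $\Gamma_{A_n}$ are connected.
\item $\Aut(X_\eta)$ is trivial if and only if, for all $n$, the graph $\Gamma_{A_n}$ is connected and $\Lambda_{A_n}=\lcm(\cB)$.
\end{compactenum}
In particular, the centralizer is trivial if every cover contains some $a$ for which $\{a\vee b:b\in\cB\}$ is primitive, because then $\lambda(a)=\lcm(\cB)$.
\end{corollary}

\begin{example}
If a taut set $\cB$ has an infinite pairwise coprime subset, then every cover contains a common divisor of two coprime numbers, that is, $a=1$. So the centralizer is trivial, as shown in \cite{Mentzen,Keller-gen}.
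\end{example}

\begin{example}
The last example in \cite[Sec.~3.5]{DKK} is the Toeplitz shift for which $\cB$ consists of
\[
b_1=s_1s_1'q_1d_0\quad\text{and}\quad b_{i,j}=\frac{s_1s_1'\cdots s_is_i'}{s_{i-1}'}\,q_i\,r_i^{\,j}\,d_j\quad(i\ge2,\ j\ge0),
\]
where the $s_i,s_i',q_i,r_i,d_j$ are distinct primes. Every cover contains some $a$ dividing infinitely many $b_{i,i}$, and such an $a$ is a product of primes $s_i,s_i'$. Each element of $\cB$ is divisible by exactly one $q_i$ and exactly one $d_j$, and is determined by this pair. Hence $\{a\vee b:b\in\cB\}$ is primitive, and the centralizer is trivial.
\end{example}

\subsection{Non-trivial centralizer}

All sets $\cB$ in this subsection define regular Toeplitz sequences, by Remark~\ref{rem:boundary}b).

\begin{example}
Let $c_i,d_i,q_i$ $(i\in\N)$ be pairwise coprime odd integers greater than $1$.
\begin{compactenum}[a)]
\item Let $\cB=\{2^ic_i,\,2^{i-1}c_i^2:i\in\N\}$, the set $\cB_1^\infty$ from \cite[Sec.~3.4]{DKK}. The covers $A_n=\{2^n\}$ are cofinal. The numbers $2^n\vee b$ that are not minimal are $2^nc_i^2$ with $i\le n$. Hence $N_{A_n}=c_1\cdots c_n$ and $\Aut(X_\eta)\cong\Z\oplus\bigoplus_i\Z/c_i\Z$. So $\sigma$ and the automorphisms of order $c_i$ constructed in \cite{DKK} generate the whole centralizer.
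\item Let $\cB=\{2^iq_ic_i,\,2^iq_id_i,\,2^{i+1}q_i:i\in\N\}$, an example from \cite[Sec.~3.5]{DKK} for which the methods of that paper do not bound the centralizer. Take $A_n=\{2^{n+1}\}$. The numbers $2^{n+1}\vee b$ that are not minimal are $2^{n+1}q_ic_i$ and $2^{n+1}q_id_i$ with $i\le n$. Hence $N_{A_n}=c_1d_1\cdots c_nd_n$ and $\Aut(X_\eta)\cong\Z\oplus\bigoplus_i\Z/c_id_i\Z$.
\end{compactenum}
\end{example}

\begin{example}\label{ex:Z2}
Let $c_i,d_i>1$ be pairwise coprime and coprime to $6$. For $\{2^ic_i,3^id_i:i\in\N\}$ the centralizer is trivial \cite[Sec.~3.3]{DKK}. Consider instead
\[
\cB=\{6\}\cup\{2^ic_i,\,3^id_i:i\in\N\}.
\]
The covers $A_n=\{2^n,3^n\}$ are cofinal, and
\[
\lambda(2^n)=3\cdot2^\infty\prod_ic_i,\qquad\lambda(3^n)=2\cdot3^\infty\prod_id_i.
\]
These numbers have greatest common divisor $6$ and least common multiple $\ell$. So $\Aut(X_\eta)\cong\Z^2$. One automorphism of infinite order modulo $\langle\sigma\rangle$ shifts the even positions of $\eta$ by $6$ and fixes the odd ones.
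\end{example}

Iterating this construction along a tree produces all groups allowed by Theorem~\ref{theo:structure}. For general Toeplitz shifts, many of the groups \eqref{eq:groups} with $r=1$ were realized in \cite{BK}, and the finitely generated ones in \cite{DDMP}. On the other hand, the non-cyclic subgroup of $\mathbb Q$ realized by Salo \cite{Salo} is not of the form \eqref{eq:groups}.

\begin{theorem}\label{theo:realization}
For a group $H$ the following are equivalent:
\begin{compactenum}[a)]
\item $H\cong\Aut(X_\eta)$ for some infinite taut set $\cB$.
\item $H\cong\Aut(X_\eta)$ for some non-periodic regular $\cB$-free Toeplitz sequence $\eta$.
\item $H$ is isomorphic to one of the groups \eqref{eq:groups}.
\end{compactenum}
\end{theorem}
\begin{proof}
Only c) $\Rightarrow$ b) remains to be shown. Let $r$ and $(f_p)$ be given. Take a rooted tree with $\min(n,r)$ vertices on level $n\ge1$, in which each vertex has one or two children. Write $w'\le w$ if $w'$ lies on the path from the root to $w$, endpoints included, and write $w^-$ for the parent of $w$. Distribute all primes among the vertices, without repetition, so that each vertex $w$ receives three primes $s_w,q_w,c_w$. Put $Q_w=\prod_{w'\le w}s_{w'}q_{w'}$ and $U_w=Q_w/q_w$. We attach to $w$ the numbers
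\begin{compactenum}[(1)]
\item $U_wc_wq_w$;
\item $U_wc_wp^{f_p}$ for each $p\in\{c_w,s_w,q_{w^-}\}$ with $f_p>0$, where $q_{w^-}$ is omitted for the root;
\item $U_ws_{w'}$, if $w$ has a sibling $w'$. (The same number is attached to $w'$.)
\end{compactenum}
Let $\cB$ be the set of all these numbers. Those of types (1) and (2) attached to $w$ are the only multiples of $c_w$ in $\cB$, and their quotients by $U_wc_w$ are pairwise coprime and greater than $1$. The number of type (3) is the only multiple of $s_ws_{w'}$ in $\cB$. So $\cB$ is primitive, and $e_p=1+f_p$ for all primes $p$.

Let $A_n=\{Q_w:w\text{ on level }n\}$. All numbers attached to proper descendants of $w$ are multiples of $Q_w$, so $A_n$ is a cover, and $A_{n+1}$ refines it. Let $A$ be any cover and let $w$ have sufficiently high level. Then some $a\in A$ divides $Q_wc_w$ and is coprime to $c_w$, so $a\mid Q_w$. Thus $(A_n)$ is cofinal. As $\sum_{a\in A_n}1/a\le n4^{-n}$, the sequence $\eta$ is a regular Toeplitz sequence. It is not periodic, since $y_\sigma=1$ has infinite order.

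We claim that $\{Q_w\vee b:b\in\cB\}^{prim}$ consists of
\begin{compactitem}[-]
\item the numbers $Q_wc_{w'}$ with $w'\le w$,
\item the numbers $Q_ws_{w''}$, where $w''$ is a sibling of some $w'\le w$,
\item the numbers attached to proper descendants of $w$.
\end{compactitem}
All of these have the form $Q_w\vee b$. They are minimal, as each is either an element of $\cB$ or the $\cB$-free number $Q_w$ times a prime. Every $b\in\cB$ not attached to a proper descendant of $w$ is divisible by one of the primes $c_{w'}$, $s_{w''}$ in the list. This proves the claim.

If $w\ne\tilde w$ are on level $n$, it follows that every common prime factor of $\lambda(Q_w)$ and $\lambda(Q_{\tilde w})$ belongs to a vertex of level at most $n$. As all $e_p$ are finite, $Q_w$ and $Q_{\tilde w}$ are not joined in $\Gamma_{A_n}$, so $r_{A_n}=\min(n,r)$. If $p$ belongs to a vertex of level less than $n$, the list shows that $v_p(\Lambda_{A_n})=1$, so $v_p(N_{A_n})=f_p$. Now apply Theorems~\ref{theo:main} and~\ref{theo:structure}.
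\end{proof}

\subsection{Taut versus non-taut sets: examples}

Let $P$ be an infinite set of primes greater than $3$, and let
\[
\cB=\{4,6,9\}\cup\{3p:p\in P\}.
\]
The cover $\{3\}$ refines every cover, and $\lambda(3)=18\prod_{p\in P}p$. Hence $R=\Z\oplus\{0,y\}$, where $y_2=2\in\Z/4\Z$ and all other coordinates of $y$ vanish. If $\sum_{p\in P}1/p=\infty$, then $\cB$ is not taut, because the numbers $3p$ alone account for almost all multiples of $3$.

Dickson's conjecture asserts that finitely many integer linear polynomials with positive leading coefficients, whose product has no fixed prime divisor, are simultaneously prime at infinitely many positive integers.

\begin{proposition}\label{prop:non-taut}
\begin{compactenum}[a)]
\item If $P$ contains all but finitely many primes, then $\Aut(X_\eta)$ is trivial. So \eqref{eq:formula} fails for this $\cB$.
\item Let $P$ be the set of primes $p>3$ that do not belong to a pair of twin primes. (It contains all primes $p\equiv8\bmod15$.) If $\Aut(X_\eta)$ is non-trivial, then there are infinitely many twin primes. If Dickson's conjecture holds, then $\Aut(X_\eta)$ is non-trivial.
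\end{compactenum}
\end{proposition}
\begin{proof}
a) We have $\eta|_{[-3,3]}=1110111$. If this block occurs in $\eta$ with centre $N$, then $6\mid N$, and neither $N/3-1$ nor $N/3+1$ has a prime factor in $P$. By St{\o}rmer's theorem (see \cite{Lehmer}), only finitely many pairs of integers with difference $2$ have all their prime factors in a given finite set. So the block occurs only finitely often, and $\eta$ is an isolated point of $X_\eta$. An automorphism maps $\eta$ to an isolated point, which must lie on the dense orbit of $\eta$. Hence it is a power of $\sigma$.\\
b) The first assertion follows from a). Assume Dickson's conjecture. Let $K\ge9$, let $M$ be the product of all odd numbers in $[1,K]$, and put $N=2M(2t+1)$. For odd $a\in[1,K]$ consider the linear polynomials $N/a\pm1$ in $t$. Their values are odd, and they are coprime to a given odd prime whenever this prime divides $2t+1$. So for some $t$ all of them are primes greater than $3$. Being twin primes, they divide no element of $\cB$. We check that $\eta_{N+i}=\phi(y)_i$ for $|i|\le K$.

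If $3\nmid i$, both sides vanish exactly when $i\equiv2\bmod4$. If $3\mid i$, then $\phi(y)_i=\eta_i$ by Lemma~\ref{lem:period}. In case $\eta_i=0$, some $b\in\cB\setminus\{4\}$ with $b\le K$ divides $i$; it divides $N$ as well, so $\eta_{N+i}=0$. In case $\eta_i=1$, the number $i$ is odd, and $N+i=|i|\,(N/|i|\pm1)$ is $\cB$-free.

As $K$ is arbitrary, $F_y\eta=\phi(y)\in X_\eta$. So the involution $F_y$ restricts to an automorphism of $X_\eta$. It has order $2$, because $\phi(y)_2=0\ne\eta_2$, whereas $\sigma$ has infinite order.
\end{proof}

\end{document}
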